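\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\pd}{\partial}
\newcommand{\Yb}{\bar Y}
\newcommand{\gb}{\bar\gamma}
\newcommand{\tb}{\bar\tau}
\newcommand{\cR}{{\cal R}}
\newcommand{\cF}{{\cal F}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{The Kerr theorem and twisting Kerr-Schild solutions\\ with electromagnetic radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Debney-Kerr-Schild form of the Einstein-Maxwell equations contains a function $\gamma$ which describes electromagnetic radiation along the principal null congruence. We construct three explicit families of twisting solutions with $\gamma\ne0$, one of which contains an arbitrary holomorphic function. We prove that there are no others when the generating function of the Kerr theorem is linear in the twistor coordinates $\lambda_1,\lambda_2$, with arbitrary holomorphic coefficients. In this class radiation is possible only if the congruence is invariant under a light-like translation. As a consequence, we determine all the aligned solutions on the sheet of a massive spinning particle of a multiparticle generating function.
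\end{abstract}

\section{Introduction}

Debney, Kerr and Schild \cite{DKS} studied the Einstein-Maxwell equations for the metrics
\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}+2h\,e^3_\mu e^3_\nu,\qquad
e^3=du+\Yb d\zeta+Yd\bar\zeta-Y\Yb dv, \label{KS}
\end{equation}
where $\eta=2d\zeta d\bar\zeta+2du\,dv$ is flat. The null congruence $e^3$ is geodesic, shear-free and expanding, and the electromagnetic field is aligned with it. By the Kerr theorem \cite{Pen}, $Y(x)$ is a root of a holomorphic equation
\begin{equation}
F(Y,\lambda_1,\lambda_2)=0,\qquad \lambda_1=\zeta-Yv,\quad \lambda_2=u+Y\bar\zeta .
\end{equation}

The field equations reduce to four equations for a mass function $M$, a Coulomb amplitude $A$ and a radiation amplitude $\gamma$. In \cite{DKS} they were integrated for $\gamma=0$. The resulting solutions, which include that of Kerr and Newman, have the generating functions
\begin{equation}
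F=\varphi(Y)+(qY+c)\lambda_1-(pY+\bar q)\lambda_2, \label{FDKS}
\end{equation}
with $\varphi$ arbitrary and $p,c$ real.

Burinskii \cite{Bur} proposed products of such functions as a source of multiparticle solutions, again with $\gamma=0$. He also singled out the construction of rotating solutions with $\gamma\ne0$ as an unsolved problem. The Maxwell equations with $\gamma\neq0$ have been solved on the Kerr congruence \cite{BurAxi}, but the gravitational equations were satisfied only in a low-frequency limit or after averaging \cite{BurLow,BurBeam}. In \cite{BurPh} he obtained light-like twisting solutions with $\gamma=0$, and suggested that their simpler congruence might help with $\gamma\neq0$.

Without twist, radiating solutions exist in the Robinson-Trautman class \cite{Exact}. The general equations for twisting algebraically special Einstein-Maxwell fields are also known \cite{Lind,Exact}, and particular solutions have been found outside the Kerr-Schild formalism \cite{HS,NT}. We know of no published twisting solution of the equations of \cite{DKS} with $\gamma\ne0$. We have not been able to compare with \cite{HS,NT}, so individual members of our families might occur there in other coordinates.

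In this paper we obtain such solutions, and we find {\it all} of them for the generating functions
\begin{equation}
F=f_0(Y)+f_1(Y)\lambda_1+f_2(Y)\lambda_2 \label{Flin}
\end{equation}
with arbitrary holomorphic $f_i$. This class contains (\ref{FDKS}), and therefore every sheet of the products considered in \cite{Bur}. It also contains non-stationary congruences. No symmetry or asymptotic behaviour of the fields is assumed. As in \cite{DKS}, the treatment is local and the functions are analytic.

Section 3 contains the solutions and the theorem, which is proved in Sections 4 and 5. Section 6 deals with the multiparticle case. Appendix A recalls the equations of \cite{DKS}, and Appendix B proves two lemmas.

\section{The Kerr theorem and the field equations}

The rays of the congruence are labelled by $Y$, $\Yb$ and the real retarded time $\rho=\lambda_2+\Yb\lambda_1$. We write $y=Y$, $z=\Yb$ and treat $y,z,\rho$ as independent complex variables, so that conjugation interchanges $y$ and $z$. A dot denotes $\pd_\rho$.

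The equation $F=0$ determines $\ell=\lambda_1$ as a function on the space of rays. Put
\begin{equation}
\delta=\pd_z+\ell\,\pd_\rho,\qquad [\delta,\bar\delta]=S\,\pd_\rho,\qquad S=\delta\bar\ell-\bar\delta\ell .
\end{equation}
Then $\delta\ell=0$, and the congruence is {\it twisting} when $S\not\equiv0$. The Einstein-Maxwell equations are (Appendix A)
\begin{align}
\delta A+2\dot\ell A&=0, & \delta\gamma+\dot\ell\gamma&=-\dot A, \label{Max}\\
\delta M+3\dot\ell M&=A\gb, & \dot M&=\tfrac12\gamma\gb, \label{Ein}
\end{align}
with $M$ real.

For the functions (\ref{Flin}), the solutions of $F=0$ at fixed $Y$ form a line. We write it as $\lambda_1=e_1(y)-f_2\tau$, $\lambda_2=e_0(y)+f_1\tau$. Then
\begin{equation}
\rho=P\tau+E,\qquad \ell=P_z\tau+E_z,\qquad P=f_1-zf_2,\quad E=e_0+ze_1 .
\end{equation}
The complex retarded time $\tau$ may be rescaled and shifted by functions of $y$. It satisfies
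\begin{equation}
\delta\tau=0,\qquad \dot\tau=1/P,\qquad \delta\bar\delta\tau=S/P . \label{tau}
\end{equation}
In the coordinates $(z,\tau,y)$ we have $\delta=\pd_z$. A prime will denote $\pd_\tau$.

Since $\dot\ell=P_z/P$, the general solution of (\ref{Max}) is (compare \cite{BurAxi})
\begin{equation}
A=\frac{\psi}{P^2},\qquad \gamma=\frac{G}{P^2},\qquad G=g_0+zg_1,\qquad \psi'=P_zG-PG_z, \label{sol}
\end{equation}
where $\psi,g_0,g_1$ are functions of $(\tau,y)$. Now differentiate the first of equations (\ref{Ein}) with respect to $\rho$, and use the second. Because $\ddot\ell=0$, the mass drops out:
\[
\gamma(\delta\gb+3\dot\ell\gb)=3\dot A\gb+2A\dot{\gb}.
\]
By (\ref{sol}) this is
\begin{equation}
g_0\,\delta\gb+g_1(z\delta\gb+3\gb)=2\psi\dot{\gb}, \label{K0}
\end{equation}
or, for $\gamma\neq0$,
\begin{equation}
\delta\log\gb+3\frac{G_z}{G}=\alpha\,\pd_\tau\log\gb,\qquad \alpha=\frac{2\psi}{PG}. \label{K}
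\end{equation}
The classification rests on this equation.

We call a function {\it split} if it is a function of $y$ times a function of $z$. Two normalizations will be used.

Suppose that $P/\bar P$ is split. A rescaling of $\tau$ makes it a function of $z$ alone. Its conjugate $\bar P/P$ then depends on $y$ alone, so it is a constant phase, which can be absorbed. Thus $P=\bar P$ is linear in each of $y,z$, and
\begin{equation}
\tb=\tau+t,\qquad t=(E-\bar E)/P=-\bar t,\qquad t_{yz}=-S/P . \label{t}
\end{equation}

Suppose that $P$ itself is split, that is, $f_1:f_2$ is constant. The Lorentz group acts on the spinor $(\lambda_1,\lambda_2)$ as $SL(2,\mathbb C)$. Hence we may, and always shall, choose a frame with
\begin{equation}
F=\lambda_1-\ell(Y),\qquad P=1 . \label{null}
\end{equation}
These congruences are invariant under $\pd_u$, and we call them {\it light-like}. The form (\ref{null}) is preserved by the null rotations $Y\to Y+{\rm const}$. It is also preserved by translations, which add to $\rho$ a real function linear in each of $y,z$.

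\section{Radiating Kerr-Schild solutions}

On a light-like congruence the metric is
\begin{equation}
ds^2=2|v+\ell_y|^2dYd\Yb+2e^3dv+\frac{2M(v+\re\ell_y)-|A|^2}{|v+\ell_y|^2}\,(e^3)^2, \label{metric}
\end{equation}
with $e^3=d\rho-\bar\ell\,dY-\ell\,d\Yb$. It is twisting unless $\ell_y$ is a real constant. The field equations become
\begin{equation}
\delta A=0,\qquad\delta\gamma=-\dot A,\qquad\delta M=A\gb,\qquad\dot M=\tfrac12|\gamma|^2. \label{simple}
\end{equation}
In the following solutions $c\neq0$, $b\neq0$ and $q$ are complex constants, while $a\ne0$ and $m_0$ are real constants.

\medskip\noindent{\bf Family I.} The function $\ell(Y)$ is arbitrary, and
\begin{equation}
\gamma=c,\qquad A=\tfrac12c\,\ell(Y),\qquad M=\tfrac12|c|^2\rho . \label{I}
\end{equation}

\noindent{\bf Family II.} Here $\ell=bY^2$, $\tau=\rho-(b\Yb+q)Y^2$, and
\begin{equation}
\gamma=\frac{c\Yb}{Y^3},\qquad A=-\frac{c\,\tau}{Y^3},\qquad
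M=m_0+\frac{|c|^2}{2|Y|^4}\,(\tau+\tb-\rho). \label{II}
\end{equation}

\noindent{\bf Family III.} Here $\ell=iaY$, $\tau=\rho-ia|Y|^2$, and
\begin{equation}
\gamma=-\frac{2c\Yb\tau}{Y^4},\qquad A=\frac{c\,\tau^2}{Y^4},\qquad
M=m_0+2|c|^2\Big(\frac{\rho^3}{3|Y|^6}+\frac{a^2\rho}{|Y|^2}\Big). \label{III}
\end{equation}

Equations (\ref{simple}) are checked by substitution, using $\delta\tau=\delta Y=0$, $\delta\Yb=1$ and $\delta\rho=\ell$. In the three cases both sides of $\delta M=A\gb$ equal, respectively,
\[
\tfrac12|c|^2\ell,\qquad -\frac{|c|^2\tau}{Y^2\Yb^3},\qquad -\frac{2|c|^2\tau^2\tb}{Y^3\Yb^4}.
\]

As an example, take family I on the Robinson congruence $\ell=iaY$, which is the congruence of \cite{BurPh}. Then $Z=(v+ia)^{-1}$, $Y=\zeta Z$, $\rho=u+v|Y|^2$, and
\begin{equation}
h=|c|^2\,\frac{4v\rho-a^2|Y|^2}{8(v^2+a^2)},\qquad
\cF_{12}=\tfrac i2acYZ^2,\qquad \cF_{31}=cZ\big(1-\tfrac i2aZ\big).
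\end{equation}
This twisting and radiating solution is smooth on the whole of $\mathbb R^4$.

The main result is that the list is complete.

\medskip\noindent{\bf Theorem.} {\it Let $F$ have the form (\ref{Flin}), let its congruence be twisting, and let $(M,A,\gamma)$ be an analytic solution of (\ref{Max}), (\ref{Ein}) with $\gamma\not\equiv0$. Then:

1/ The congruence is light-like.

2/ Up to a Poincar\'e transformation, the solution belongs to family I, II or III.}

\medskip
The proof has three steps. First, the twist forces the logarithmic derivatives of $\gamma$ to be rational in $\tau$. Next, their expansion at $\tau=\infty$ gives 1/. Finally, their finite poles give 2/.

\section{Congruences which cannot radiate}

From here to the end of Section 5 we assume the hypotheses of the Theorem. We work near a generic real point and shrink the domain when necessary.

\subsection*{Two lemmas}

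Let $\cR$ be the ring of finite sums $\sum\eta_i(y)\theta_i(z)$ of meromorphic germs. A {\it point} of $\cR$ is a homomorphism $\jmath$ of $\cR$ into a field containing $\mathbb C$. It plays the role of a generic point of a curve on which both $y$ and $z$ vary. At a point, $f\in\cR$ has the Taylor series $\sum_i\jmath(\pd_z^if)\epsilon^i/i!$, whose order we denote by $\nu(f)$. If $\nu(f)>0$, the point is a {\it zero} of $f$.

\medskip\noindent{\bf Lemma 1.} {\it A nonzero sum of $r$ split terms has $\nu\le r-1$ at every point. A nonzero element of $\cR$ without zeros is split.}

\medskip
Thus quotients of elements of $\cR$ have Laurent series, and nonzero functions of one variable have order $0$. The residue of $\pd_z\log f$ is $\nu(f)$, whereas $\pd_zf$ has no residue. One may equally well expand in $y$.

Let $\mathbb F$ be the field generated by the functions of $(\tb,z)$ and the functions of $y$.

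\medskip\noindent{\bf Lemma 2.} {\it If the congruence is twisting, every function of $(\tau,y)$ which belongs to $\mathbb F$ is rational in $\tau$.}

\medskip
Both lemmas are proved in Appendix B.

\subsection*{Dependence on the retarded time}

The field $\mathbb F$ contains $\rho$, $\ell$ and $\gb$, and it is closed under $\delta$ and $\pd_\rho$. Consider the coefficients of $g_0$ and $g_1$ in (\ref{K0}).

If their Wronskian with respect to $\delta$ is nonzero, then $\psi\ne0$. Equation (\ref{K0}) and its $\delta$-derivative express $g_0/\psi$ and $g_1/\psi$ as elements of $\mathbb F$. These ratios are therefore rational in $\tau$, and by (\ref{sol}) so is $\psi'/\psi$.

If the Wronskian vanishes, then $\gb=c_0$ or $\gb=c_0(z-c_1)^{-3}$, where $c_0,c_1$ depend on $(\tau,y)$. They can be expressed through $z$, $\gb$ and $\delta\gb$, so they are rational in $\tau$. Hence $\gb$ and $\gamma$ are rational in $\rho$, and $g_0,g_1$ are rational in $\tau$. So is $\psi$: this follows from (\ref{K0}) if $\dot\gamma\neq0$, and from (\ref{sol}) if $\dot\gamma=0$.

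In either case
\begin{equation}
G=\phi(\tau,y)\,(Q_0+zQ_1), \label{Darb}
\end{equation}
where $Q_0,Q_1$ are coprime polynomials in $\tau$, and $\phi'/\phi$ and $\psi/\phi$ are rational in $\tau$. By the conjugate of (\ref{K}), $\phi_y/\phi$ is rational too. Since $\pd_y(\phi'/\phi)=(\phi_y/\phi)'$, the residues of $\phi'/\phi$ are constants.

Equation (\ref{K}) is now an identity between rational functions of $\tau$. It can be examined at any value of $\tau$, whatever the original domain was. At infinity
\begin{equation}
G=e^{\Pi}\tau^k\big(L+O(\tau^{-1})\big),\qquad \psi=e^\Pi\tau^k\chi . \label{inf}
\end{equation}
Here $\Pi(\tau,y)$ is a polynomial without constant term, $k$ is a complex constant, $L(y,z)\ne0$ is linear in $z$, and $\chi$ is a Laurent series in $1/\tau$. From (\ref{sol}),
\begin{equation}
\chi'+(\Pi'+k/\tau)\chi=w+O(\tau^{-1}),\qquad w(y)=P_zL-PL_z=PL\,\pd_z\log(P/L). \label{chi}
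\end{equation}
We also have $\tb=(P\tau+E-\bar E)/\bar P$. By Lemma 1, the orders of $P,\bar P,L,\bar L$ are always $0$ or $1$.

\subsection*{Absence of exponential factors}

Suppose that $\Pi=c\tau^j+c_1\tau^{j-1}+\dots$ with $c\ne0$ and $j\ge1$. Then $\chi=O(\tau^{1-j})$, so the right side of (\ref{K}) is bounded. Hence the coefficients of the positive powers of $\tau$ in $\bar\Pi$ do not depend on $z$.

The leading coefficient is $\bar c\,(P/\bar P)^j$. Therefore $P/\bar P$ is split, and in the normalization (\ref{t}) $c$ is constant. If $j\ge2$, the next coefficient $j\bar c\,t+\bar c_1(z)$ does not depend on $z$ either. This gives $t_{yz}=0$, contrary to the twist.

If $j=1$, the limit of (\ref{K}) is
\begin{equation}
\bar c\,t_z+\pd_z\log\bar L+\mu\,\pd_z\log L=(\mu-1)\,\pd_z\log P,\qquad \mu=3+2\bar c/c . \label{exp}
\end{equation}
Taking residues, $\nu(\bar L)+\mu\nu(L)=(\mu-1)\nu(P)$ at every point. Since $\re\mu\ge1$, this is impossible with $\nu(L)=1$. So $L$ is split, and then either $P$ is split or $\mu=1$. In both cases $\pd_y$ of (\ref{exp}) gives $t_{yz}=0$ again. We conclude that
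\begin{equation}
\Pi=0 . \label{Pi}
\end{equation}

\subsection*{Proof of 1/}

The left side of (\ref{K}) is now bounded at infinity. By (\ref{chi}), $\chi$ can grow faster than $\tau$ only as $\tau^{-k}$, with an integer $k\le-2$. That would make the right side unbounded, so $\chi=O(\tau)$. The coefficient $\chi_1$ of $\tau$ in $\chi$ satisfies $(k+1)\chi_1=w$.

Assume that $P$ is not split, so that $P$ and $\bar P$ have zeros.

If $w=0$, then $L/P$ depends only on $y$. The right side of (\ref{K}) tends to a function of $y$ times $P^{-2}$, which has no residue. Thus $(\bar k+3)\nu(P)=(\bar k+1)\nu(\bar P)$. A zero of $P$ forces $k=-3$, and a zero of $\bar P$ then gives a contradiction.

So $w\neq0$ and $k\neq-1$. The limit of (\ref{K}) is
\begin{equation}
\pd_z\log\big(P^{\bar k+3-\mu}L^{\mu}\bar P^{-\bar k-2}\bar L\big)=0,\qquad \mu=3+\frac{2\bar k}{k+1}. \label{lead}
\end{equation}
Its residues give
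\[
(\bar k+3-\mu)\nu(P)+\mu\nu(L)=(\bar k+2)\nu(\bar P)-\nu(\bar L).
\]
The conjugate of the product in (\ref{lead}) depends only on $z$. This yields the same relation with $P,L$ and $\bar P,\bar L$ interchanged. The sum of the two relations is
\begin{equation}
(\mu-1)\big(\nu(P)+\nu(\bar P)\big)=(\mu+1)\big(\nu(L)+\nu(\bar L)\big). \label{sum}
\end{equation}

Since $w\ne0$, the functions $P$ and $L$ have no common zero, and neither have $\bar P$ and $\bar L$. At a zero of $P$, the value $\nu(\bar L)=1$ would turn (\ref{sum}) into $\mu-1=\mu+1$. Hence $\nu(\bar L)=0$ there and $\mu=1$, which means
\begin{equation}
k+\bar k=-1 .
\end{equation}
Now (\ref{sum}) shows that $L$ has no zeros. So $L$ is a function of $y$ times a polynomial $l(z)$ of degree at most one. By (\ref{lead}), $P/\bar P$ is split, and we adopt (\ref{t}).

It remains to examine the next order. Put $R=P/(l\bar l)$, which is real. The functions $L$ and $P$ form a basis of the linear functions of $z$. Therefore a shift of $\tau$ gives
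\[
G=\tau^kL\Big(1+\frac{b(y)R}{\tau}+O(\tau^{-2})\Big),\qquad
\chi=\frac{w\tau}{k+1}\big(1+O(\tau^{-2})\big).
\]
Consequently
\begin{gather*}
\alpha=-\frac{2\tau}{\bar k}\,\frac{R_z}{R}\Big(1-\frac{bR}{\tau}+\dots\Big),\\
\log\gb=\bar k\log\tau+\log\frac{\bar L}{P^2}+\frac T\tau+\dots,\qquad T=\bar kt+\bar bR .
\end{gather*}
The terms of order $1/\tau$ in (\ref{K}) give
\begin{equation}
T_z+bR_z=\frac{2}{\bar k}\,\frac{R_z}{R}\,T .
\end{equation}
One solution is $T=\bar kbR/(2-\bar k)$. At a zero of $P$, a nonzero solution of the homogeneous equation has order $2/\bar k$, which is either non-real or equal to $-4$. But $T$ and $R$ have order at least $-1$. Hence
\[
t=\Big(\frac{b(y)}{2-\bar k}-\frac{\bar b(z)}{\bar k}\Big)R .
\]
The condition $t+\bar t=0$ makes $(k+\bar k-2)b$ constant. So $t=c_0R$ and $E-\bar E=c_0PR$, with $c_0$ constant.

Since $P$ is linear in each variable, direct differentiation gives
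\[
R_{yz}=\frac{p_0}{(l\bar l)^2},\qquad \pd_y^2\pd_z^2(PR)=\frac{4p_0^2}{(l\bar l)^3},
\]
with a constant $p_0$. But $\pd_y^2\pd_z^2(E-\bar E)=0$, because $E$ is linear in $z$. Thus $c_0p_0=0$ and $t_{yz}=0$. This contradiction proves 1/.

\section{Light-like congruences}

We now have $P=1$, $A=\psi$ and $\gamma=g_0-z\psi'$. Equation (\ref{K}) reads
\begin{equation}
(g_0-z\psi')\,\delta\gb=3\psi'\gb+2\psi\,\pd_\tau\gb . \label{K1}
\end{equation}
A finite pole $\tau=\tau_0(y)$ of the function $\phi'/\phi$ in (\ref{Darb}) will be called a {\it singular line}.

\subsection*{Solutions without singular lines}

In this case (\ref{Pi}) shows that $\phi'=0$. So $g_0$ and $\psi'$ are coprime polynomials in $\tau$. Let $d$ be the degree of $\gamma$. Fix $y$ and write $\gb=\sum_{i\le d}\beta_i(z)\tau^i$.

(i) Let $\deg\psi'<d$, or $\psi'=0$. The coefficient of $\tau^{d+i}$ in (\ref{K1}) expresses $\pd_z\beta_i$ linearly through $\beta_j$, $\pd_z\beta_j$ and $z\pd_z\beta_j$ with $j>i$. By descending induction, $\gb$ is a polynomial in $z$.

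Let $z^nB(\tau)$ be its highest term. The coefficient of $z^n$ in (\ref{K1}) gives $(n+3)\psi'B+2\psi B'=0$. So $\psi^{n+3}B^2$ is independent of $\tau$, which for polynomials requires $\psi'=0$. Coprimality gives $d=0$, and (\ref{K1}) then gives $\gamma=c$.

It follows that $M=\frac12|c|^2(\rho+H)$, with $H(y,z)$ real and $\ell+H_z=2A(y)/c$. Thus $H$ is linear in each variable, and a translation removes it. This is family I.

(ii) Let $\deg\psi'=d$. We can write $\gamma=\hat g-\xi\psi'$, with $\xi=z-z_1(y)$ and $\deg\hat g<d$. The coefficient of $\tau^{d+i}$ now expresses
\[
\xi\,\pd_\xi\beta_i+\Big(3+\frac{2i}{d+1}\Big)\beta_i
\]
linearly through $\beta_j$, $\pd_\xi\beta_j$ and $\xi\pd_\xi\beta_j$ with $j>i$. Hence $\gb$ is a finite sum of terms $\xi^{s}(\log\xi)^nB(\tau)$ with $s\le-3$.

Take the term with the least $s$ and, for that $s$, the greatest $n$. The coefficient of $\xi^{s-1}(\log\xi)^n$ in (\ref{K1}) is $s\hat gB$, so $\hat g=0$. Coprimality gives $d=0$, and $\gb$ is a function of $y$ times $(z-z_1(y))^{-3}$. As $\gb$ is linear in $y$, $z_1$ is constant. After a null rotation $z_1=0$, and $\gamma=cz/y^3$.

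A shift of $\tau$ gives $A=-c\tau/y^3$. Write $M=\frac12|c|^2(\rho+H)/(yz)^2$, with $H(y,z)$ real. The equation $\delta M=A\gb$ becomes $zH_z-2H=2E-z\ell$, whence $H=-E+C(y)z^2$. Being real, $H$ has degree at most two in each variable. A translation removes its terms in $1,y,z,yz$ and leaves $E=(bz+q)y^2$. The twist requires $b\neq0$. This is family II.

\subsection*{Solutions with a singular line}

Shift $\tau$ so that the singular line is $\tau=0$. Then $\pd_\tau\log\gb$ has a pole at $\tb=0$. The difference $\delta\log\gb-t_z\pd_\tau\log\gb$ is a derivative at fixed $\tb$, and its pole is of lower order.

On $\tb=0$ the value $\tau=-t$ varies with $z$. So every nonzero function of $(\tau,y)$ which is rational in $\tau$ is finite and nonzero there. If $\psi=0$, then (\ref{K}) gives $t_z=0$, which is impossible. Thus $\psi\ne0$, and $3G_z/G=-\frac32\alpha\psi'/\psi$. Comparing the poles in (\ref{K}), we obtain
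\begin{equation}
\alpha=t_z\quad\mbox{on}\quad\tb=0 . \label{char}
\end{equation}

Write $1/\alpha=\tau^{-m}\Lambda(\tau)$, where $\Lambda=q_0+zq_1$ and the functions $q_i(\tau,y)$ are regular at $\tau=0$ and do not both vanish there. Then
\begin{equation}
\gamma=2\psi\tau^{-m}\Lambda,\qquad \psi'/\psi=-2\tau^{-m}q_1,\qquad t_z\,\Lambda(-t)=(-t)^m . \label{Lam}
\end{equation}
The integer $m$ is nonzero, since otherwise $\tau=0$ would not be singular. By the conjugate of the last relation, $\bar\Lambda$ does not vanish identically on $\tau=0$. So for $m>0$ we can restrict (\ref{K}) to this line:
\begin{equation}
\delta\log\gb=-3q_1/\Lambda\quad\mbox{on}\quad\tau=0 . \label{line}
\end{equation}

{\it We claim that $t$ is split.} Otherwise it has a zero, of some order $r$. Since $t$ is a sum of four split terms, $r\le3$. Comparing orders in the last of (\ref{Lam}), we find that $m>0$ and that $\Lambda(0)$ vanishes at this point. In particular $q_1(0)\ne0$. The conjugate relation, expanded in $y$, shows that $\bar\Lambda$ vanishes at the point too. Let $s\ge1$ be its order on $\tau=0$.

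The right side of (\ref{line}) has a simple pole with residue $-3$. If $m>1$, the term $t_z\,\overline{\psi'/\psi}$ gives the left side a pole of order $r(m-1)+1>1$, and all the other terms have lower order. So $m=1$, and $\psi$ behaves as $\tau^\kappa$ with the constant $\kappa=-2q_1(0)$. The residues in (\ref{line}) give $r(\bar\kappa-1)+s=-3$. Hence
\[
\kappa=1-\frac{3+s}{r}<0 .
\]

Consider the formal vector field $W=\Lambda\,\pd_\epsilon-\tau\pd_\tau$ in the $(\epsilon,\tau)$-plane at our point. Its eigenvalues are $-\kappa/2>0$ and $-1$, so it is a saddle. A saddle has only two smooth invariant curves. Indeed, such a curve is tangent to an eigenvector, and its Taylor coefficients are then fixed recursively, because neither eigenvalue is a positive multiple of the other.

The curve $\tau=0$ is invariant, and so is $\tb=0$ by (\ref{char}). Equation (\ref{K}) says that $W\log\gb=-3q_1$ is regular, where $\gb=2\bar\psi\bar\Lambda/\tb$. Hence the curve $\bar\Lambda=0$ is invariant as well. It is smooth and transverse to $\tb=0$, since on that line $\bar\Lambda$ is a sum of two split terms and has a simple zero. We have seen that it differs from $\tau=0$. So there are three invariant curves, and this contradiction proves the claim.

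A split imaginary function has the form $t=\pm if(y)\bar f(z)$. The conditions $\pd_y^2\pd_z^2t=0$ and $t_{yz}\neq0$ show that $f$ has degree one. After a null rotation, $t=2iayz$. The function $E-iayz$ is then real and linear in $z$, so a translation gives $\ell=iay$ and $\tau=\rho-iayz$.

Equation (\ref{char}) now becomes
\begin{equation}
2iay\,g_0=2\psi-\tau\psi',\qquad\mbox{so that}\qquad 2iay\,\gamma=2\psi-\tb\psi' . \label{g0}
\end{equation}
Since $m\ne0$, the function $\psi'/\psi$ must have a pole at $\tau=0$. Thus $m>0$ and $\Lambda(0)$ is proportional to $z$. By (\ref{line}) and the conjugate of (\ref{g0}), $z^2\bar\psi$ does not depend on $z$ along $\tb=2iayz$. This holds for all $y$, so
\[
\bar\psi=z^{-2}C(\xi),\qquad \xi=\tb/z=\tau/z+2iay,
\]
and
\[
-2ia\,\gb=z^{-3}K,\qquad K=2C-\xi C_\xi+2iay\,C_\xi .
\]
Substituting in (\ref{K1}) and using (\ref{g0}), we get
\begin{equation}
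g_0\,(3K+\xi K_\xi)=0 .
\end{equation}
The variables $\xi$ and $y$ are independent. If $g_0\ne0$, both $C_\xi$ and $2C-\xi C_\xi$ must be multiples of $\xi^{-3}$, which forces $C=0$. Therefore $g_0=0$ and $\tau\psi'=2\psi$, that is, $\psi=c\tau^2/y^4$. Equations (\ref{simple}) fix $M$ up to a constant. This is family III, and the Theorem is proved.

\section{Multiparticle generating functions}

Following \cite{Bur}, let $F=\prod_iF_i$, where each $F_i$ has the form (\ref{FDKS}). The real function
\[
P_i=p_iY\Yb+q_iY+\bar q_i\Yb+c_i
\]
encodes the four-velocity of particle $i$. For a massive particle $p_ic_i>|q_i|^2$, so $P_i$ is not split.

On the sheet $F_i=0$, equations (\ref{Max}) and (\ref{Ein}) involve only the congruence of $F_i$. If it is twisting, the Theorem gives $\gamma=0$. Then $A=\psi(Y)/P_i^2$ and $M=m(Y)/P_i^3$, and the reality of $M$ makes $m$ constant. We obtain the following.

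\medskip\noindent{\bf Corollary.} {\it On the sheet of a massive spinning particle, every aligned Kerr-Schild solution is a stationary solution of \cite{DKS}. The other particles can enter only through the function $\psi(Y)$.}

\medskip
The amplitude proposed in \cite{Bur} is $A=\psi(Y)/(\mu_iP_i)^2$, with $\mu_i=\prod_{j\neq i}F_j$. On sheet $i$ each $F_j$ is linear in $\tau$, and it is independent of $\tau$ exactly when $P_j$ is proportional to $P_i$. So for $\psi\ne0$ this amplitude belongs to a solution precisely when all the particles have the same four-velocity. If they are in relative motion, no choice of $M$ and $\gamma$ can complete it to a solution.

\section{Conclusion}

Exact twisting Kerr-Schild solutions with a wave electromagnetic field exist. Every light-like congruence carries the solution (\ref{I}), and two special congruences carry in addition (\ref{II}) and (\ref{III}). For generating functions linear in $\lambda_1,\lambda_2$, these exhaust the twisting case with $\gamma\ne0$. All of them have $A\ne0$, so in this class a purely null field is incompatible with twist.

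The congruences (\ref{FDKS}) with a timelike or spacelike translation symmetry carry no aligned radiation, whatever the function $\varphi$, as soon as they twist. The same holds for the twisting congruences (\ref{Flin}) without a translation symmetry.

We have not treated generating functions which are nonlinear in $\lambda_1,\lambda_2$, such as those of accelerated complex world lines. For them $\ddot\ell\neq0$, and $M$ does not drop out of the integrability condition. Whether they admit further twisting solutions remains open.

\section*{Appendix A. The Debney-Kerr-Schild equations}

Complete $e^3$ to a null tetrad by $e^1=d\zeta-Ydv$, $e^2=\overline{e^1}$ and $e^4=dv+he^3$. The congruence is geodesic and shear-free when $Y_{,2}=Y_{,4}=0$. Let $Z=Y_{,1}\neq0$. According to \cite{DKS}, the aligned Einstein-Maxwell fields are given by
\[
h=\tfrac12M(Z+\bar Z)-\tfrac12A\bar AZ\bar Z,\qquad
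\cF_{12}=\cF_{34}=AZ^2,\qquad \cF_{31}=\gamma Z-(AZ)_{,1}.
\]
Here $M=\bar M$, $A$ and $\gamma$ are constant along the rays and satisfy
\begin{align*}
A_{,2}-2Z^{-1}\bar ZY_{,3}A&=0, & {\cal D}A+\bar Z^{-1}\gamma_{,2}-Z^{-1}Y_{,3}\gamma&=0,\\
M_{,2}-3Z^{-1}\bar ZY_{,3}M&=A\gb\bar Z, & {\cal D}M&=\tfrac12\gamma\gb,
\end{align*}
where ${\cal D}=\pd_3-Z^{-1}Y_{,3}\pd_1-\bar Z^{-1}\Yb_{,3}\pd_2$.

From the definition of $\rho$ we have $d\rho=e^3+\bar\ell\,dY+\ell\,d\Yb$. So a function on the space of rays satisfies
\[
df=\bar\delta f\,dY+\delta f\,d\Yb+\dot f\,e^3 .
\]
Together with $dY=Ze^1+Y_{,3}e^3$, this gives $f_{,2}=\bar Z\delta f$ and ${\cal D}f=\dot f$. The identity $e^1=v\,dY+d\ell$ gives
\[
\delta\ell=0,\qquad Z^{-1}=v+\bar\delta\ell,\qquad Y_{,3}=-Z\dot\ell .
\]
Equations (\ref{Max}), (\ref{Ein}) and (\ref{metric}) follow, and $S=\bar Z^{-1}-Z^{-1}$.

\section*{Appendix B. Proofs of the lemmas}

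{\bf Lemma 1.} Write $f=\sum_{i=1}^r\eta_i(y)\theta_i(z)$ with $r$ minimal. The $\eta_i$ and the Wronskian of the $\theta_i$ are nonzero functions of one variable, so they are invertible in $\cR$. Hence $\jmath$ cannot annihilate all of $f,\pd_zf,\dots,\pd_z^{r-1}f$.

An element without zeros lies in no maximal ideal, so it is invertible. It and its inverse belong to the tensor product of two finitely generated domains over $\mathbb C$. By Rosenlicht's theorem \cite{Ros}, an invertible regular function on a product of irreducible varieties is a product of functions on the factors. So the element is split.

\medskip\noindent{\bf Lemma 2.} The use of the curves below to obtain rationality is suggested by Webster's method in CR geometry \cite{Web}.

Let $f(\tau,y)\in\mathbb F$. On each integral curve of $\bar\delta$, the variables $z$ and $\tb$ are constant. So on that curve $f$ is a ratio of two elements of a fixed space of functions of $y$. Let $\eta_0,\dots,\eta_{m-1}$ be a basis of this space.

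Fix a generic $(\tau_*,y_*)$ and put $s=y-y_*$. For $(z,n)\in\mathbb C^2$ with $P(y_*,z)\ne0$, define a curve in the $(\tau,y)$-plane by
\[
P\tau+E=(P\tau+E)_*+ns ,
\]
where a star means evaluation at $(\tau_*,y_*)$. For $n=\bar\ell_*(z)$ this is an integral curve of $\bar\delta$. The Wronskian of the $2m$ functions $\eta_j,f\eta_j$ then vanishes along it.

Each Taylor coefficient of this Wronskian is a polynomial in $(z,n)$ divided by a power of $P_*$. So the Wronskian vanishes for all $(z,n)$ with $P_*\ne0$ in the Zariski closure $\cal C$ of the arc $n=\bar\ell_*(z)$.

Since $P$ and $E$ are linear in $z$, the curves have the form
\[
\tau-\tau_*=\frac{Ns+O(s^2)}{X+O(s)},\qquad
X=\frac{P_*}{1+|z|},\quad N=\frac{n-(P_y\tau+E_y)_*}{1+|z|},
\]
with remainders uniform in $(z,n)$. We claim that $\cal C$ contains a sequence along which $N/X\to\infty$ while $N$ stays away from zero. This is clear if ${\cal C}=\mathbb C^2$. Otherwise there are two cases.

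(a) If $P=1$, then $\bar\ell(z)$ is algebraic. Let $z\to\infty$ along one of its branches. Then $X\to0$, and $\bar\ell/z$ has a finite or infinite limit. For generic $y_*$ this limit differs from $\ell_y(y_*)$; when $\ell_y$ is constant, this is the twist condition. So $N$ stays away from zero.

(b) If $P$ is not split, normalize $P=z-z_0(y)$ and $E=e(y)$, with $z_0$ non-constant. Then
\[
\bar\ell_*=\frac{P_*\tau_*+e(y_*)-\bar e(z)}{y_*-\bar z_0(z)} .
\]
If $\bar z_0$ and $\bar e$ are not both algebraic, this function is transcendental for all but one value of $\tau_*$, and ${\cal C}=\mathbb C^2$. So we may assume that both are algebraic.

Then $N/X=\bar\delta\tau$ is an algebraic function of $z$. It is non-constant by (\ref{tau}), and we approach one of its poles. If the pole does not lie over $z_0(y_*)$, then $X$ stays away from zero and $N\to\infty$. If it does, then for generic $y_*$ it is not a branch point. In that case $X$ has a simple zero, and $N$ stays away from zero. The claim is proved.

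Along this sequence put $s=\sigma X/N$. After passing to a subsequence, the curves converge for small $\sigma$ to
\[
y=y_*,\qquad \tau=\tau_*+\frac{\sigma}{1+\lambda\sigma},
\]
with a finite $\lambda$. As $y_*$ is generic, the basis can be chosen with $\eta_j=s^j+O(s^m)$. Then $(N/X)^j\eta_j\to\sigma^j$.

The Wronskian still vanishes in the limit. So the functions $\sigma^j$ and $\sigma^jf$, with $j<m$, are linearly dependent on the limiting curve. Thus $f(\tau,y_*)$ is rational in $\tau$, of degree less than $m$. This holds for generic $y_*$, and Cramer's rule shows that the coefficients can be taken meromorphic in $y$.

\end{document}
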